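\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pos}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Xbar}{\bar{X}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\O}{\mathrm{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
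\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The cone conjecture for hyperk\"ahler varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, the automorphism group of a hyperk\"ahler variety is known to act on the nef cone with a rational polyhedral fundamental domain. We prove this in characteristic $p$ for reductions of any deformation type that satisfy some Hodge-theoretic conditions and, with no condition on $p$, for Hilbert schemes of points on K3 surfaces and varieties of lines on cubic fourfolds. All supersingular members of these classes are included. We use neither the Tate conjecture nor a Torelli theorem in characteristic $p$.
\end{abstract}

\maketitle

\section{Introduction}

Morrison's cone conjecture~\cite{morrison} predicts that the nef cone of a variety with trivial canonical bundle becomes rational polyhedral once automorphisms are taken into account. Its model is Sterk's theorem~\cite{sterk} on complex K3 surfaces, and it is now a basic fact about their higher-dimensional analogues, the hyperk\"ahler varieties.

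Hyperk\"ahler varieties have also been studied in positive characteristic, notably by Yang~\cite{yang} and by Fu, Huang and Li~\cite{fhl}. There the Picard number can be as large as the second Betti number, and then the Picard lattice cannot be lifted to characteristic zero. In this article we prove the cone conjecture in this setting, whatever the Picard number.

Let $X$ be a smooth projective variety over a field $k$, and let $\Xbar$ be its base change to an algebraic closure. Write $N^1(X)$ for $\Pic X$ modulo numerical equivalence. The space $N^1(X)_\R$ contains the ample cone $\Amp(X)$ and its closure $\Nef(X)$; let $\Nef^+(X)$ be the convex hull of $\Nef(X)\cap N^1(X)$. The \emph{cone conjecture} for $X$ asserts that the image of $\Aut X$ in $\mathrm{GL}(N^1(X))$ has a rational polyhedral fundamental domain on $\Nef^+(X)$.

In characteristic zero, we call $X$ \emph{hyperk\"ahler} if $\Xbar$ is simply connected, $\H^0(X,\Omega^2_X)$ is spanned by a nowhere degenerate form, and $b_2(X)\ge5$. The last condition holds for every known example.

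\begin{theorem}\label{thm:old}
The cone conjecture holds in the following cases.
\begin{enumerate}
\item \cite{sterk,my,av17,av20,takamatsu} The field $k$ has characteristic zero and $X$ is hyperk\"ahler.
\item \cite{lm}, \cite[Corollary~3.15]{blv} The field $k$ has odd characteristic and $X$ is a K3 surface.
\end{enumerate}
\end{theorem}

In both cases the automorphisms come from a Torelli theorem. The conjecture is also known in all characteristics for abelian varieties~\cite{ps} and for Enriques surfaces~\cite{bms}; the latter paper lists K3 surfaces in characteristic $2$ as an unsettled case. The closest work in higher dimension is Yang's crystalline Torelli theorem for supersingular varieties of $\mathrm{K3}^{[n]}$-type with $p>n+1$~\cite{yang}. That theorem applies to an isometry already known to take one ample class to another, and leaves the shape of the ample cone to be determined.

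The following definition is adapted from~\cite{yang,fhl}.

\begin{defn}\label{def:exc}
A smooth projective variety $X$ over an algebraically closed field of characteristic $p>0$ is an \emph{excellent reduction} if:
\begin{enumerate}[(i)]
\item $X$ is the special fibre of a smooth projective scheme over a discrete valuation ring of characteristic zero, whose generic fibre is hyperk\"ahler and has the same Hodge numbers as $X$;
\item a generator of $\H^0(X,\Omega^2_X)$ is nowhere degenerate;
\item the cup product $\H^1(X,T_X)\times\H^1(X,\Omega^1_X)\to\H^2(X,\OO_X)$ has rank at least $3$.
\end{enumerate}
\end{defn}

Every K3 surface is an excellent reduction, and so is every variety of $\mathrm{K3}^{[n]}$-type in Yang's sense when $p>n+1$. In any fixed family of hyperk\"ahler varieties, the reductions at all but finitely many primes are excellent (Remark~\ref{rem:exc}).

\begin{theorem}\label{thm:main}
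Let $X$ be a smooth projective variety over a field $k$ of characteristic $p>0$, such that $\Xbar$ is one of the following:
\begin{enumerate}[(a)]
\item an excellent reduction;
\item the Hilbert scheme of $n\ge1$ points on a K3 surface;
\item the variety of lines on a smooth cubic fourfold.
\end{enumerate}
Suppose that $k$ is perfect or that $\H^0(X,T_X)=0$; the latter is automatic in case~(a). Then the following statements hold.
\begin{enumerate}
\item\label{m1} The cone conjecture holds for $X$.
\item\label{m2} The group $\Aut X$ is finitely presented.
\item\label{m3} Up to automorphisms of $X$, there are only finitely many morphisms $f$ from $X$ to a projective variety $Y$ with $f_*\OO_X=\OO_Y$.
\item\label{m4} Only finitely many forms of $X$ are split by a given finite Galois extension of $k$.
\end{enumerate}
\end{theorem}

The proof has two independent parts, which are joined by the lattice argument of Section~\ref{sec:lat}. In Section~\ref{sec:pol} we bound heights to show that a variety with trivial canonical bundle in characteristic $p$ has finitely many polarizations of given degree, up to automorphisms. This takes the place of a Torelli theorem. In Section~\ref{sec:ft} we show that the walls of the ample cone are orthogonal to classes of bounded square, by lifting one rational curve at a time. Both parts use the results on base loci in Section~\ref{sec:base}.

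We prove the theorem for all members of \emph{admissible} families (Definition~\ref{def:adm}), and Section~\ref{sec:eg} shows that (a), (b) and (c) are of this kind. We do not know whether every good reduction of a hyperk\"ahler variety is. We do not treat the movable cone, nor the question whether nef classes of square zero are effective.

\section{Lemmas on lattices}\label{sec:lat}

\begin{defn}
A \emph{hyperbolic lattice} is a free abelian group $N$ of finite rank with an integer-valued symmetric bilinear form $q$ of signature $(1,\rk N-1)$, together with a component $\pos$ of $\{x\in N_\R\mid q(x)>0\}$. Here $q(x)$ means $q(x,x)$. The group of isometries preserving $\pos$ is denoted $\O^+(N)$. For an open convex cone $\cA\subset\pos$, let $\cA^+$ be the convex hull of $\overline{\cA}\cap N$.
\end{defn}

This section is devoted to the following criterion, a variant of the arguments of Sterk~\cite{sterk} and of Markman and Yoshioka~\cite{my}.

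\begin{proposition}\label{prop:lat}
Let $N$ be a hyperbolic lattice, let $\cA\subset\pos$ be a non-empty open convex cone, and let $\Gamma\subset\O^+(N)$ be a subgroup preserving $\cA$. Suppose that:
\begin{enumerate}[(i)]
\item there is a number $M$ such that every point of $\partial\cA\cap\pos$ is orthogonal to some $z\in N$ with $-M\le q(z)<0$;
\item for every $c$, the set $\{x\in\cA\cap N\mid q(x)=c\}$ consists of finitely many $\Gamma$-orbits.
\end{enumerate}
Then $\Gamma$ has a rational polyhedral fundamental domain on $\cA^+$, and is finitely presented.
\end{proposition}

We need one lemma, which is essentially contained in~\cite{my}.

\begin{lemma}\label{lem:finwalls}
Let $\Pi\subset\pos^+$ be a rational polyhedral cone with non-empty interior. Only finitely many $z\in N$ with $-M\le q(z)<0$ are orthogonal to an interior point of $\Pi$.
\end{lemma}
\begin{proof}
Fix integral generators of $\Pi$. For such a $z$, two of them, $x$ and $x'$, satisfy $q(z,x)=a>0$ and $q(z,x')=-b<0$. They span a plane of signature $(1,1)$, and $q(x,x')>0$. The projection $z_1$ of $z$ to this plane satisfies
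\[
-M\le q(z)\le q(z_1)=-\frac{a^2q(x')+2ab\,q(x,x')+b^2q(x)}{q(x,x')^2-q(x)q(x')}<0 .
\]
This bounds the integers $a$ and $b$, and hence $z_1$. The vector $z-z_1$ lies in a negative definite subspace and has square at least $-M$, so it too is bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lat}]
By reduction theory~\cite[Chapter~II]{amrt}, there is a rational polyhedral cone $\Pi\subset\pos^+$ whose translates under $\O^+(N)$ cover $\pos$. The hyperplanes $z^\perp$ with $z\in N$ and $-M\le q(z)<0$ cut $\Pi$ into finitely many rational polyhedral cones $\Pi_j$, by Lemma~\ref{lem:finwalls}. This set of hyperplanes is stable under $\O^+(N)$. So by~(i) the interior of each translate $g\Pi_j$ is either contained in $\cA$ or disjoint from it. The translates of the first kind cover $\cA$.

Choose $x_j\in N$ in the interior of $\Pi_j$. If $g\Pi_j$ is of the first kind, then $gx_j$ lies in one of finitely many $\Gamma$-orbits, by~(ii). The stabilizer of $x_j$ in $\O^+(N)$ is finite, so the translates of the first kind fall into finitely many $\Gamma$-orbits. The convex hull of a set of representatives is a rational polyhedral cone in $\cA^+$ whose $\Gamma$-translates cover $\cA$. Looijenga has shown that the existence of such a cone implies both conclusions~\cite[Proposition~4.1, Application~4.14, Corollary~4.15]{looijenga}.
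\end{proof}

\section{Lemmas on base loci}\label{sec:base}

In this section and the next, $k$ is algebraically closed of characteristic $p>0$, and $X$ is a smooth projective variety of dimension $d$ over $k$ with $\omega_X\cong\OO_X$. We will prove two statements.

\begin{proposition}\label{prop:curve}
If $y\in N^1(X)_\R$ is nef and big but not ample, then $X$ contains a rational curve $C$ with $y\cdot C=0$.
\end{proposition}

\begin{proposition}\label{prop:va}
For every $v$ there is an integer $m>0$ such that $mL$ is very ample for every ample divisor $L$ on $X$ with $L^d\le v$.
\end{proposition}

Both proofs use Schwede's $F$-adjunction~\cite{schwede}, in the manner of Cascini, Tanaka and Xu~\cite{ctx}. They also use two classical theorems, valid in every characteristic.

\begin{theorem}\label{thm:classical}
Let $V$ be a normal projective variety of dimension $r\ge1$ over $k$.
\begin{enumerate}
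\item\label{MM} {\rm(Miyaoka--Mori; \cite[Theorem~II.5.8]{kollar})} Let $C$ be a smooth curve in the smooth locus of $V$ with $K_V\cdot C<0$, and let $D$ be a nef $\R$-divisor. Then $V$ contains a rational curve $R$ with $D\cdot R\le 2r(D\cdot C)/(-K_V\cdot C)$.
\item\label{KM} {\rm(Koll\'ar--Matsusaka~\cite{km})} If $L$ is an ample Cartier divisor, then
\[
|h^0(V,mL)-m^rL^r/r!|\le cm^{r-1}\qquad\text{for all }m\ge1,
\]
where $c$ depends only on $r$, $L^r$ and $K_V\cdot L^{r-1}$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:sesh}
Given $c$, there is an integer $m_1$ with the following property. Let $V$ be a normal projective variety of dimension $r$ with $1\le r\le d$, and let $L$ be ample with $L^r\le c$ and $K_V\cdot L^{r-1}\le c$. Then $|m_1L|$ defines a generically finite map, and the Seshadri constant of $L$ at a general point is at least $1/m_1$.
\end{lemma}
\begin{proof}
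Theorem~\ref{thm:classical}(\ref{MM}), applied to a complete intersection curve and $D=L$, gives $-K_V\cdot L^{r-1}\le2rL^r$. So the invariants in Theorem~\ref{thm:classical}(\ref{KM}) take finitely many values, and we can choose $m_1$ such that $h^0(m_1L)>m_1^{r-1}L^r+r$ in all cases. If the image of the map had dimension $s<r$, then its degree would be at most $m_1^sL^r$. As the image is non-degenerate, this would give $h^0(m_1L)\le m_1^sL^r+s$, a contradiction.

Let $x$ be a smooth point at which the map is defined and quasi-finite. For each curve $C$ through $x$, some member of $|m_1L|$ contains $x$ but not $C$. Hence $m_1L\cdot C\ge\operatorname{mult}_xC$.
\end{proof}

Throughout, $Q=p^e$ denotes a power of $p$, and $F$ is the absolute Frobenius morphism. After trivializing $\omega_X$, the trace of Frobenius is a map $T^e\colon F^e_*\OO_X\to\OO_X$. Fedder's criterion~\cite{fedder} states that, for a local ring $(R,\m)$ of $X$ and $s\in R$,
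\begin{equation}\label{eq:fedder}
T^e(sR)\subset\m\iff s\in\m^{[Q]},
\end{equation}
where $\m^{[Q]}$ is the ideal generated by the $Q$th powers of elements of $\m$.

\begin{lemma}\label{lem:adj}
Let $D$ be a divisor with $|D|\ne\emptyset$, let $V$ be an irreducible component of its base locus, and let $V'$ be the normalization of $V$. Let $H$ be a divisor such that $\mathcal I_V(H)$ is globally generated. Then for each $Q$ there are integers $j,l\ge0$ such that $G=jD+lH$ has the following properties.
\begin{enumerate}
\item\label{a1} We have $j\le d(Q-1)$. As $Q\to\infty$, the integer $j$ tends to infinity and $l$ remains bounded.
\item\label{a2} There is a map $\phi\colon F^e_*\OO_X(-G)\to\OO_X$ that induces a non-zero map $\phi_V\colon F^e_*\OO_V(-G)\to\OO_V$.
\item\label{a3} The divisor $G|_{V'}-(Q-1)K_{V'}$ is linearly equivalent to an effective Weil divisor.
\end{enumerate}
\end{lemma}
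\begin{proof}
Let $(R,\m)$ be the local ring of $X$ at the generic point of $V$, and $\mathfrak a\subset R$ the base ideal of $|D|$. Then $\m^{n_0}\subset\mathfrak a\subset\m$ for some $n_0$. Let $j$ be maximal with $\mathfrak a^j\not\subset\m^{[Q]}$. The inclusions $\m^{d(Q-1)+1}\subset\m^{[Q]}\subset\m^Q$ give the claims about $j$. Choose a product $s$ of $j$ sections of $\OO_X(D)$ with $s\notin\m^{[Q]}$. Choose a product $u$ of $l$ sections of $\mathcal I_V(H)$ with $us\notin\m^{[Q]}$, taking $l$ maximal. Since $\m^{n_0}s\subset\mathfrak a^{j+1}\subset\m^{[Q]}$, we have $l<n_0$. This proves~(\ref{a1}).

Define $\phi(x)=T^e(usx)$. Maximality of $l$ gives $\m us\subset\m^{[Q]}$. By~\eqref{eq:fedder}, at the generic point of $V$ we have $\phi(\m)\subset\m$ and $\phi(R)\not\subset\m$. As $V$ is integral, this proves~(\ref{a2}).

Next we show that $\phi_V$ extends to $V'$. Locally it is a $p^{-e}$-linear map on a domain $B$, and it extends to the fraction field. Let $B'$ be the normalization and $\mathfrak c$ the conductor, and take $b\in B'$ and $c\in\mathfrak c$. From $b\phi_V(c)=\phi_V(b^Qc)\in B$ we get $\phi_V(\mathfrak c)\subset\mathfrak c$. Then $c\phi_V(b)=\phi_V(c^Qb)\in\mathfrak c$, so $\phi_V(b)$ is integral over $B$. Now~(\ref{a3}) follows from the duality
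\[
\Hom(F^e_*\OO_{V'}(-G),\OO_{V'})\cong\H^0(V',G-(Q-1)K_{V'}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
Birkar~\cite[Theorem~1.4]{birkar} has shown that the augmented base locus $\mathbf B_+(y)$ of a nef real class is the union of the subvarieties on which $y$ is not big. Here it is a non-empty proper closed subset; let $V$ be one of its components, of dimension $r\ge1$. If $y|_V$ were big, Kodaira's lemma would confine those subvarieties that lie in $V$ to a proper closed subset of $V$. So $y|_V$ is not big.

By the definition of $\mathbf B_+$, there is an integral divisor $D\equiv my-A$, with $m>0$ and $A$ an ample $\R$-divisor, whose base locus is $\mathbf B_+(y)$. Apply Lemma~\ref{lem:adj} with $H$ ample and $Q$ so large that $A'=jA-lH$ is ample. On $V'$ we obtain
\[
-(Q-1)K_{V'}\equiv A'-jmy+(\text{effective}).
\]
Let $\nu<r$ be the numerical dimension of $y$ on $V'$, and put $\gamma=y^\nu H^{r-1-\nu}$. Then $y\cdot\gamma=0$ and $A'\cdot\gamma>0$, so $-K_{V'}\cdot\gamma>0$.

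The class $\gamma$ is a limit of positive multiples of general complete intersection curves. Theorem~\ref{thm:classical}(\ref{MM}) therefore gives, for each $t>0$, a rational curve $R_t\subset V'$ with
\[
(H+ty)\cdot R_t\le2r\,\frac{H\cdot\gamma}{-K_{V'}\cdot\gamma}+1 .
\]
The $R_t$ have bounded degree, so they lie in finitely many numerical classes. Hence $y\cdot R_t=0$ for large $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:va}]
Call an integer \emph{bounded} if it is bounded independently of $L$. By Lemma~\ref{lem:sesh}, $|mL|\ne\emptyset$ for some bounded $m$. We claim that there is a bounded multiple $m'$ of $m$ such that the base locus of $|m'L|$ contains no component of the base locus of $|mL|$.

Let $V$ be such a component, of dimension $r$. Cut $X$ successively by general members of $|mL|$, leaving alone at each step the components that lie in the base locus. This shows that $(mL)^r\cdot V\le(mL)^d$. Put $\delta=dm+1$. Apply Lemma~\ref{lem:adj} with $D=mL$, with $H$ a multiple of $L$, and with $Q$ large. Then $G=\mu L$ with $\mu\le\delta(Q-1)$. If $r\ge1$, we get $K_{V'}\cdot L^{r-1}\le\delta L^r\cdot V$. So by Lemma~\ref{lem:sesh} the Seshadri constant of $L|_V$ at a general point $x\in V$ is at least $1/m_1$, with $m_1$ bounded. We may assume that $V$ is smooth at $x$ and that $\phi_V$ is surjective there.

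Let $m'>\delta+dm_1$. Iterating $\phi$ gives maps
\[
\phi^a\colon F^{ea}_*\OO_X(n_aL)\to\OO_X(m'L),\qquad n_a=m'Q^a-\mu\frac{Q^a-1}{Q-1}\ge(m'-\delta)Q^a .
\]
They induce maps $\phi_V^a$ on $V$ that are surjective at $x$. The Seshadri constant is the asymptotic rate of jet separation~\cite[Theorem~5.1.17]{laz}. So for large $a$ the sections of $\OO_V(n_aL)$ separate $dQ^a$-jets at $x$, and hence surject onto $\OO_{V,x}/\m_x^{[Q^a]}$. (If $r=0$ this is trivial.) Since $\phi^a_V$ takes $\m_x^{[Q^a]}$ into $\m_x$, the image of one of these sections does not vanish at $x$. For large $a$ that section lifts to $X$, by Serre vanishing. Applying $\phi^a$ to the lift gives a section of $\OO_X(m'L)$ that does not vanish at $x$. This proves the claim.

After at most $d$ such steps we reach a bounded multiple $A$ of $L$ without base points. Then $K_X+(d+2)A$ is very ample, by Keeler's theorem~\cite[Theorem~1.1]{keeler}. Taking a common multiple of the finitely many integers that can arise finishes the proof.
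\end{proof}

\section{Finiteness of polarizations}\label{sec:pol}

We keep the assumptions of Section~\ref{sec:base}. For related finiteness statements in characteristic zero, see~\cite{sterk,serebrennikov}.

\begin{theorem}\label{thm:pol}
For every $v$, the ample classes $L\in N^1(X)$ with $L^d\le v$ form finitely many orbits under $\Aut X$.
\end{theorem}

The idea is to define $X$ over a finitely generated field, and to show that all its embeddings of bounded degree have bounded height after a change of coordinates. The estimate uses the trace of Frobenius as in Patakfalvi's work on semipositivity~\cite{patakfalvi}. The use of a singularity bound to compare two thresholds has a precedent in~\cite{cp}.

By Proposition~\ref{prop:va}, after changing $v$, it is enough to treat very ample divisors $A$ with $A^d\le v$. Choose a finitely generated field $E\subset k$ over which $X$ and divisors generating $N^1(X)$ are defined, and let $X_E$ be the model. We may take each $A$ to be a divisor on $X_E$. Let $t_1,\dots,t_r$ be a transcendence basis of $E$ over $\F_p$.

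Fix a normal projective variety $Z$ over $\F_p$ with a morphism to $(\P^1)^r$ whose generic fibre is $X_E$. Since $\omega_X$ is trivial, we can fix a canonical divisor $K_Z$ disjoint from $X_E$. The trace of Frobenius is then a $p^{-1}$-linear map $T$ on the function field of $Z$. For every Weil divisor $G$ on $Z$, its iterate $T^e$ satisfies
\begin{equation}\label{eq:trace}
T^e\bigl(\OO_Z(K_Z+QG)\bigr)\subset\OO_Z(K_Z+G).
\end{equation}
Criterion~\eqref{eq:fedder} holds for $T^e$ at the points of $X_E$. None of these choices depends on $A$. Regard $R_m=\H^0(X_E,mA)$ as an $E$-subspace of the function field.

\begin{lemma}\label{lem:gen}
Let $Q$ be large, let $0\le j\le Q/(2v)$, and let $s\in R_j$ be non-zero. Then the subspace $T^e(sR_{(d+1)Q-j})$ of $R_{d+1}$ has no base points on $X_E$.
\end{lemma}
\begin{proof}
As $A$ is very ample, the divisor of the section $s$ has multiplicity at most $jv<Q$ at every point. By~\eqref{eq:fedder}, the map
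\[
F^e_*\OO\bigl(((d+1)Q-j)A\bigr)\to\OO((d+1)A),\qquad u\mapsto T^e(su),
\]
is surjective. For $1\le i\le d$ we have $(d+1-i)Q-j\ge Q/2$, so the $i$th cohomology of $\OO(((d+1-i)Q-j)A)$ vanishes when $Q$ is large. The source of the map is therefore $0$-regular with respect to $A$, and so globally generated.
\end{proof}

The subspaces $T^e(R_{mQ})\subset R_m$ decrease with $e$; let $V_m$ be their stable value. The identity $sT^e(u)=T^e(s^Qu)$ gives $R_1V_{d+1}\subset V_{d+2}$. By Lemma~\ref{lem:gen} with $s=1$, the system $V_{d+1}$ has no base points, so $V_{d+2}$ is very ample.

A basis of $V_{d+2}$ thus embeds $X_E$ in some $\P^u$, as a non-degenerate variety of degree at most $\delta=(d+2)^dv$. In particular $u<\delta+d$, and the image is cut out as a set by forms of degree $\delta$. The space of forms of degree $\delta$ vanishing on the image is an $E$-point $x_A$ of one of finitely many Grassmannians. Changing the basis moves $x_A$ within its orbit under $\mathrm{GL}_{u+1}$.

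For $1\le i\le r$, put $k_i=\F_p(t_j: j\ne i)$, and let $B_i$ be the normalization of $\P^1_{k_i}$ in $E$. The \emph{height} $h_i$ of an $E$-point of projective space is the degree over $k_i$ of the pull-back of $\OO(1)$ to $B_i$. On Grassmannians we use the Pl\"ucker embedding.

\begin{proposition}\label{prop:height}
For each $i$, there is a basis of $V_{d+2}$ for which $h_i(x_A)$ is bounded independently of $A$.
\end{proposition}
\begin{proof}
Let $Z_i$ be the generic fibre of the projection from $Z$ to the factors other than the $i$th. It is projective over $k_i$ and has a morphism $f\colon Z_i\to B_i$. Let $P$ be the pull-back of $\infty\in\P^1_{k_i}$, to $B_i$ or to $Z_i$, and write $A$ also for the closure of $A$ in $Z_i$. For $t\in\Z$, put
\[
R_m(t)=\H^0(Z_i,mA+tP)\subset R_m .
\]
We say that an $E$-subspace of $R_m$ has \emph{level at most $t$} if it is spanned by elements of $R_m(t)$. Let $b_m$ be the least level of $R_m$, and define
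\[
\alpha=\inf\{t/m\mid m\ge1,\ R_m(t)\ne0\},\qquad\beta=\limsup_m b_m/m .
\]
Intersecting with an ample class on $Z_i$ shows that $\alpha>-\infty$, and clearly $\alpha\le\beta$. We make two observations.

First, if a subspace of $R_m$ without base points has level at most $t$, then $\beta\le t/m$. Indeed, $\bigoplus R_j$ is a finite module over the algebra generated by that subspace, so $b_j\le jt/m+O(1)$. In particular, $\beta$ is finite.

Second, there is a constant $c_0$, independent of $A$, $m$ and $Q$, with this property: if $W\subset R_{mQ}$ has level at most $t$, then $T^e(W)$ has level at most $t/Q+c_0$. To see this, choose a non-zero $a\in k_i[t_i]$ and an integer $c_1$ such that $\operatorname{div}(a)+c_1P\ge\pm K_Z$ on $Z_i$. Choose finitely many generators of the field $E$ that are regular on $B_i$ away from $P$. The monomials $\theta$ in these generators with exponents less than $Q$ span $E$ over $E^Q$, and their poles are bounded by $c_2QP$ for a constant $c_2$. If $w$ runs through elements of $R_{mQ}(t)$ spanning $W$, then the elements $aT^e(a\theta w)$ span $T^e(W)$. By~\eqref{eq:trace}, they lie in $R_m(\lceil(t+c_1+c_2Q)/Q\rceil+c_1)$.

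Now take a non-zero $s_0\in R_m(t)$, and put $\epsilon=1/(2v)$. Let $j$ be the largest multiple of $m$ not exceeding $\epsilon Q$, and put $s=s_0^{j/m}$. The space $sR_{(d+1)Q-j}$ has level at most $jt/m+b_{(d+1)Q-j}$. Apply Lemma~\ref{lem:gen} and the two observations, and let $Q$ tend to infinity. We obtain
\[
(d+1)\beta\le\epsilon t/m+(d+1-\epsilon)\beta+c_0 .
\]
Taking the infimum over $s_0$ gives $\beta\le\alpha+2vc_0$.

Apply the second observation to $W=R_{(d+2)Q}$ with $Q$ large. It shows that $V_{d+2}$ has a basis in $R_{d+2}(t_0)$, where $t_0\le(d+2)\alpha+c_3$ and $c_3$ does not depend on $A$. The monomials of degree $\delta$ in this basis generate a locally free subsheaf $\mathcal G$ of $f_*\OO(\delta(d+2)A+\delta t_0P)$. It has bounded rank, and $h_i(x_A)=\deg\mathcal G$. Fix an integer $c_4>\delta c_3$. By the definition of $\alpha$,
\[
\H^0(B_i,\mathcal G(-c_4P))\subset R_{\delta(d+2)}(\delta t_0-c_4)=0 .
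\]
The Riemann--Roch theorem on $B_i$ now gives $\deg\mathcal G\le(\rk\mathcal G)(c_4\deg P-\chi(\OO_{B_i}))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pol}]
By Rosenlicht's theorem on quotients~\cite{rosenlicht} and Noetherian induction, each of our Grassmannians is a finite union of $\mathrm{GL}_{u+1}$-stable locally closed subsets, on each of which finitely many invariant regular functions separate the geometric orbits. These data depend only on $d$ and $v$ and are defined over a finite field, which we may assume was included in $E$ from the start.

Let $\lambda\in E$ be the value of one of these functions at $x_A$. It does not depend on the basis of $V_{d+2}$. The function is given, on finitely many open sets, by ratios of fixed forms in the Pl\"ucker coordinates. So Proposition~\ref{prop:height} bounds $h_i(\lambda)$ for every $i$. The coefficients of the characteristic polynomial of $\lambda$ over $\F_p(t_1,\dots,t_r)$ then have bounded degree in each variable, leaving finitely many possibilities for $\lambda$.

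Hence the points $x_A$ lie in finitely many orbits of $\mathrm{GL}_{u+1}(k)$. If $x_A$ and $x_{A'}$ lie in the same orbit, then the two images of $X$ are projectively equivalent. This gives an automorphism of $X$ taking the class of $(d+2)A$ to that of $(d+2)A'$.
\end{proof}

\section{Finiteness results for hyperk\"ahler varieties}\label{sec:ft}

By a \emph{family} we mean a smooth projective morphism $\cX\to S$ of relative dimension $2n$, where $S$ is integral, flat and of finite type over $\Z$, and the generic fibre is hyperk\"ahler. All fibres in characteristic zero are then hyperk\"ahler, and they belong to finitely many deformation types.

Specializations are taken along discrete valuation rings mapping to $S$. A specialization gives an isomorphism of $\ell$-adic cohomology rings of geometric fibres, an injection on $N^1$, and a map on cycles, all compatible with one another. We freely enlarge algebraically closed base fields, which changes neither $N^1$ nor the nef cone.

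\begin{defn}\label{def:adm}
A family is \emph{admissible at $p$} if the geometric fibre $X_\xi$ over each generic point $\xi$ of $S\otimes\F_p$ satisfies two conditions:
\begin{enumerate}[(i)]
\item its Picard number is at most $2$;
\item every specialization of a numerically trivial $1$-cycle on $X_\xi$ is numerically trivial.
\end{enumerate}
\end{defn}

Condition (ii) holds if numerically trivial $1$-cycles have zero class in rational $\ell$-adic or crystalline cohomology, because that property is preserved by specialization. It is enough to check this over the algebraic closure of the residue field of $\xi$. Nothing is required of the special members of the family.

\begin{theorem}\label{thm:adm}
Let $k$ have characteristic $p$, and let $X$ be a variety over $k$ such that $\Xbar$ is a geometric fibre of a family admissible at $p$. Suppose that $k$ is perfect or that $\H^0(X,T_X)=0$. Then statements (\ref{m1})--(\ref{m4}) of Theorem~\ref{thm:main} hold for $X$.
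\end{theorem}

We begin with the properties that are inherited from characteristic zero. Fix a relatively ample class $h$ on $\cX$. On $N^1$ and $\H^2$ of every geometric fibre, define
\begin{equation}\label{eq:q}
q(x,x')=(2n-1)(h^{2n})(h^{2n-2}xx')-(2n-2)(h^{2n-1}x)(h^{2n-1}x').
\end{equation}
In characteristic zero, Fujiki's relation shows that $q$ is a positive multiple of the Beauville--Bogomolov form. The factor depends only on $h^{2n}$ and on the deformation type.

\begin{lemma}\label{lem:basic}
Let $X$ be a geometric fibre of a family.
\begin{enumerate}
\item\label{b1} The bundle $\omega_X$ is trivial, and $x^{2n}=c\,q(x)^n$ for a constant $c>0$.
\item\label{b2} The form $q$ makes $N^1(X)$ a hyperbolic lattice with $\Amp(X)\subset\pos$. It is preserved by every automorphism of $N^1(X)$ that preserves $x^{2n}$ and $\Amp(X)$.
\item\label{b3} Every $L\in N^1(X)$ with $q(L)\ne0$ satisfies the hard Lefschetz theorem on $\H^*(X,\Q_\ell)$.
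\item\label{b4} The stabilizer in $\Aut X$ of an ample class is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
In characteristic zero, (\ref{b1}) is standard and (\ref{b3}) is due to Verbitsky and to Looijenga and Lunts~\cite[Section~4]{ll}. The cohomological statements hold for all classes in $\H^2$, so they pass to $X$ by smooth proper base change. Both $\omega_X$ and its inverse have sections, by semicontinuity, so $\omega_X$ is trivial.

The signature of $q$ is given by the Hodge index theorem. By~(\ref{b1}), $q$ does not vanish on the ample cone, so it is positive there; and $q$ is determined up to sign by $x^{2n}$. This proves~(\ref{b2}).

The stabilizer in~(\ref{b4}) is the group of points of a smooth algebraic group. Since $\omega_X$ is trivial, $X$ is not ruled, so no non-trivial connected linear group acts faithfully on it. The identity component is therefore an abelian variety. By the Nishi--Matsumura theorem it maps with finite kernel to the Albanese variety, which is trivial because $b_1(X)=0$.
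\end{proof}

The next statement supplies hypothesis (i) of Proposition~\ref{prop:lat}.

\begin{proposition}\label{prop:walls}
Let $X$ be a geometric fibre in characteristic $p$ of a family admissible at $p$. There is a number $M$ with the following property. For every $y\in\partial\Amp(X)\cap\pos$, there are a curve $C$ with $y\cdot C=0$ and a class $z\in N^1(X)$ with $-M\le q(z)<0$, such that $q(z,-)$ is a positive multiple of intersection with $C$.
\end{proposition}

Such a class $y$ is nef and big, so Proposition~\ref{prop:curve} gives rational curves $C$ with $y\cdot C=0$. Choose one for which $h\cdot C$ is least, and let $f\colon\P^1\to X$ be its normalization. Before proving the proposition we bound the deformations of $f$ within $X$. In characteristic zero this is done with the symplectic form~\cite{ran,av15}. That is not available here, and we use instead the connection between hard Lefschetz and semismallness found by de Cataldo and Migliorini~\cite{dcm}.

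\begin{lemma}\label{lem:dim}
The scheme $\Hom(\P^1,X)$ has dimension at most $2n+1$ at $f$.
\end{lemma}
\begin{proof}
Take an irreducible component through $f$, and let $\mathcal M$ be the corresponding normalized family of rational curves~\cite[Section~II.2]{kollar}. Its dimension is smaller by $3$. Every component of a limit of curves in $\mathcal M$ is rational, and has degree zero on $y$ because $y$ is nef. By the choice of $C$, the limit is irreducible and reduced. So $\mathcal M$ is proper, and the universal family $\mathcal U\to\mathcal M$ is a $\P^1$-bundle. By bend-and-break~\cite[Section~II.5]{kollar}, the evaluation map $\mathcal U\times_{\mathcal M}\mathcal U\to X\times X$ is generically finite. Its image $W$ thus has dimension $\dim\mathcal M+2$.

The hyperplane $C^\perp$ is rational and contains $y$, so it contains a divisor $L$ with $q(L)>0$. The pull-back of $L$ to $\mathcal U$ has degree zero on the fibres, so it comes from $\mathcal M$. Hence $\Lambda=p_1^*L-p_2^*L$ is trivial on $\mathcal U\times_{\mathcal M}\mathcal U$, and $\Lambda\cup[W]=0$ in cohomology.

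By Lemma~\ref{lem:basic}(\ref{b3}), both $L$ and $-L$ satisfy hard Lefschetz. Taking the tensor product of the two representations of $\mathfrak{sl}_2$ shows that $\Lambda$ satisfies it on $X\times X$. So multiplication by $\Lambda$ is injective in degrees less than $4n$. Since $[W]\ne0$, we conclude that $\dim W\le2n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:walls}]
Let $\mathcal T$ be an irreducible component of $\Hom_S(\P^1_S,\cX)$ containing the point given by $f$. The fibres of $\cX$ have trivial canonical bundle, so $\dim\mathcal T\ge\dim S+2n$ by~\cite[Theorem~II.1.7]{kollar}. By Lemma~\ref{lem:dim} and semicontinuity, the fibre of $\mathcal T\to S$ through the generic point of $\mathcal T$ has dimension at most $2n+1$. The closure of the image of $\mathcal T$ therefore has codimension at most $1$ in $S$.

A geometric generic point of $\mathcal T$ is a map $f'\colon\P^1\to X'$ that specializes to $f$. We have just shown that either $X'$ has characteristic zero, or $X'=X_\xi$ for a generic point $\xi$ of $S\otimes\F_p$. Put $C'=f'_*[\P^1]$.

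Suppose first that $X'$ has characteristic zero, and embed its base field in $\C$. Let $z\in\H^2(X',\Z)$ be the primitive class for which $q(z,-)$ is a positive multiple of intersection with $C'$. It is a divisor class, and its specialization stands in the same relation to $C$. As $z$ is non-zero and orthogonal to $y$, we have $q(z)<0$.

The Kuranishi space of $X'$ is smooth of dimension $b_2-2$. The space of maps from $\P^1$ to the fibres of the Kuranishi family has dimension at least $b_2-2+2n$ at $f'$. Its fibres near $f'$ have dimension at most $2n+1$, by Lemma~\ref{lem:dim} and semicontinuity. Its image lies in the smooth hypersurface on which $z$ remains of type $(1,1)$, and so contains a non-empty open subset of that hypersurface. Thus some deformation of $X'$ with $\Pic_\Q=\Q z$ contains a rational curve dual to a multiple of $z$. This means that $z$ is an MBM class in the sense of Amerik and Verbitsky~\cite{av15}. They have proved that, when $b_2\ge5$, the squares of primitive MBM classes are bounded in terms of the deformation type~\cite[Theorem~3.17]{av20}. This bounds $q(z)$.

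Now suppose that $X'=X_\xi$, and put $N'=N^1(X_\xi)\subset N^1(X)$. By the Hodge index theorem, any $1$-cycle on $X_\xi$ is numerically equivalent to $h^{2n-2}x$ for some $x\in N'_\Q$. By admissibility, the same holds for its specialization. Formula~\eqref{eq:q} then shows that this specialization has degree zero on every class $q$-orthogonal to $N'$.

Let $y'$ be the orthogonal projection of $y$ to $N'_\R$. It follows that $y'$ is nef on $X_\xi$ and that $y'\cdot C'=0$. Also $q(y')\ge q(y)>0$. So $N'$ has rank $2$, and $y'$ spans one of the two boundary rays of $\Nef(X_\xi)$. That ray lies in $C'^\perp$ and is therefore rational. Let $z\in N'$ be the primitive class orthogonal to it with $q(z,h)>0$. Then $q(z)<0$, and $q(z,-)$ is a positive multiple of intersection with $C$ on all of $N^1(X)$. There are finitely many points $\xi$, each giving at most two values of $q(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
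For $\Xbar$, the hypotheses of Proposition~\ref{prop:lat} are given by Proposition~\ref{prop:walls} and Theorem~\ref{thm:pol}. The action of $\Aut\Xbar$ on $N^1(\Xbar)$ has finite kernel, by Lemma~\ref{lem:basic}(\ref{b4}). This proves (\ref{m1}) and (\ref{m2}) for $\Xbar$.

To descend to $k$, we replace walls by their sums over Galois orbits, as Bright, Logan and van Luijk do for K3 surfaces~\cite[Remark~3.9]{blv}; see also~\cite{takamatsu,gachet}. Every automorphism of $\Xbar$ is defined over the separable closure of $k$. This is clear if $k$ is perfect, and otherwise the automorphism scheme is \'etale, as in~\cite[Lemma~3.1]{blv}. Since $\Aut\Xbar$ and $N^1(\Xbar)$ are finitely generated, the Galois group acts on both through a finite quotient $G$. It preserves $q$, by Lemma~\ref{lem:basic}(\ref{b2}). The group $N^1(X)$ has finite index in $N^1(\Xbar)^G$ and is a hyperbolic lattice, and $\Amp(X)=\Amp(\Xbar)\cap N^1(X)_\R$.

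Let $y\in\partial\Amp(X)$ have $q(y)>0$. Take $z$ as in Proposition~\ref{prop:walls}, and put $z'=\sum_{\sigma\in G}\sigma z$. This class is non-zero, because it pairs positively with ample classes. Every $\sigma z$ lies in the negative definite space $y^\perp$, so $-|G|^2M\le q(z')<0$. A fixed multiple of $z'$ lies in $N^1(X)$. This gives hypothesis~(i) of Proposition~\ref{prop:lat} for $X$.

Let $L\in N^1(X)$ be ample, and suppose that $g\in\Aut\Xbar$ satisfies $gL\in N^1(X)$. Then $\sigma\mapsto g^{-1}\sigma(g)$ maps $G$ to the finite stabilizer of $L$. If $g$ and $g'$ give the same map, then $g'g^{-1}$ is Galois-invariant and so lies in $\Aut X$. Thus each orbit of $\Aut\Xbar$ on ample classes meets $N^1(X)$ in finitely many orbits of $\Aut X$. This gives hypothesis~(ii), and (\ref{m1}) and (\ref{m2}) follow as before.

Let $\Pi$ be a fundamental domain. A morphism as in~(\ref{m3}) is determined by the curves it contracts, and these are the curves of degree zero on the pull-back of an ample class. After applying an automorphism, that pull-back lies in $\Pi$. Two classes in the relative interior of the same face of $\Pi$ vanish on the same curves. As $\Pi$ has finitely many faces, this proves~(\ref{m3}).

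Finally, let $k'/k$ be a finite Galois extension, and let $\Pi'$ be a fundamental domain for $X_{k'}$. The forms split by $k'$ are classified by cocycles $(c_\sigma)$ of $\Gal(k'/k)$ with values in $\Aut X_{k'}$. The transformations $c_\sigma\sigma$ form a finite group, which fixes an ample class. Passing to a cohomologous cocycle, we may assume that this class lies in $\Pi'$. Then $c_\sigma(\sigma\Pi')\cap\Pi'$ contains an ample class for every $\sigma$. The Siegel property~\cite[Theorem~3.8]{looijenga} and Lemma~\ref{lem:basic}(\ref{b4}) leave finitely many possibilities for $c_\sigma$. This proves~(\ref{m4}).
\end{proof}

\section{Examples}\label{sec:eg}

We now show that the three kinds of variety in Theorem~\ref{thm:main} are fibres of admissible families. Together with Theorem~\ref{thm:adm}, this completes the proof. The base field is algebraically closed of characteristic $p$ throughout.

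\subsection{Excellent reductions}

The following argument adapts the one used by Ogus~\cite[Section~2]{ogus} for K3 surfaces.

\begin{proposition}\label{prop:exc}
Every excellent reduction $X$ is a fibre of a family admissible at $p$ in which each $X_\xi$ has Picard number $1$.
\end{proposition}
\begin{proof}
Embed the lift of $X$ in some $\P^u$ by a complete linear system without higher cohomology. Take a reduced irreducible component, containing the lift, of the Hilbert scheme of $\P^u_\Z$. Let $S$ be its open subset parametrizing smooth varieties, embedded in the same way, that have the Hodge numbers of $X$ and satisfy (ii) and (iii) of Definition~\ref{def:exc}.

A polarized hyperk\"ahler variety in characteristic zero has $b_2-3$ moduli. So every component of $S\otimes\bar\F_p$ has dimension $b_2-3+\dim\mathrm{PGL}_{u+1}$. Let $U$ be a smooth connected affine variety, \'etale over such a component with its reduced structure. The fibres have $\H^1(\OO)=0$, so the kernel of the Kodaira--Spencer map $\kappa$ of $U$ has dimension at most $\dim\mathrm{PGL}_{u+1}$. The symplectic form $\sigma$ identifies $\H^1(T)$ with $\H^1(\Omega^1)$, which has dimension $b_2-2$. Hence the image of $\kappa$ has codimension at most $1$ at every closed point of $U$.

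The Hodge numbers of the fibres add up to the Betti numbers. So the Hodge spectral sequence degenerates, and the relative crystalline cohomology $\mathcal H$ in degree $4n-2$ is a locally free $F$-crystal on $U$. Write $\Phi$ for its Frobenius. Its reduction modulo $p$ is dual to $\H^2_{\mathrm{dR}}$. In it, $\Fil^{2n-1}$ is the annihilator of $\sigma$, and $\Fil^{2n}$ is the line annihilating $\Fil^1\H^2_{\mathrm{dR}}$. At each closed point, Mazur's theorem~\cite[Theorem~8.26]{bo} identifies $\Fil^i$ with the reduction of $\Phi^{-1}(p^i\mathcal H)$.

We claim that the $\Z_p$-module of horizontal sections $\eta$ of $\mathcal H$ with $\Phi\eta=p^{2n-1}\eta$ has rank at most $1$. Suppose that $\eta_1,\eta_2$ are part of a basis. The module is saturated, so after shrinking $U$ we may assume that no non-trivial $\F_p$-linear combination of their reductions vanishes at any point. These reductions lie in $\Fil^{2n-1}$. They annihilate $\sigma$ and, being horizontal, also its derivatives. The derivatives of $\sigma$ span a subspace of codimension at most $1$ in $\H^1(\Omega^1)$. So at each closed point some non-trivial linear combination of $\eta_1$ and $\eta_2$ lies in $\Fil^{2n}$.

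If this combination is non-zero, it spans $\Fil^{2n}$. If it is zero, then $\eta_1\equiv\lambda\eta_2$ modulo $p$ for some $\lambda\notin\F_p$. In that case, using Teichm\"uller lifts,
\[
\Phi(\eta_1-[\lambda^{1/p}]\eta_2)=p^{2n-1}(\eta_1-[\lambda]\eta_2)\in p^{2n}\mathcal H ,
\]
so the non-zero vector $(\lambda-\lambda^{1/p})\eta_2$ lies in $\Fil^{2n}$. In both cases $\Fil^{2n}$ is contained in the span of $\eta_1$ and $\eta_2$.

After shrinking $U$, this span is a horizontal subbundle of rank at most $2$. The derivatives of a generator of $\Fil^{2n}$ therefore span at most a line modulo $\Fil^{2n}$. By duality, the cup product $\operatorname{im}\kappa\times\H^1(\Omega^1)\to\H^2(\OO)$ has rank at most $1$. But its rank is at least $2$, by Definition~\ref{def:exc}(iii). This proves the claim.

Every $1$-cycle on $X_\xi$ has a positive multiple defined over a separable extension of the residue field of $\xi$. For a suitable $U$, its class therefore gives a section as in the claim, and so is a multiple of $h^{2n-1}$. Hence $X_\xi$ has Picard number $1$, and its numerically trivial $1$-cycles have zero crystalline class.
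\end{proof}

\begin{remark}\label{rem:exc}
A K3 surface satisfies Definition~\ref{def:exc}(i) by Deligne's lifting theorem~\cite{deligne}, and its pairing in (iii) is perfect by Serre duality. For varieties of $\mathrm{K3}^{[n]}$-type with $p>n+1$, condition (i) is part of Yang's definition, and (ii) and (iii) follow from~\cite[Section~2.1]{yang}.

In any family $\cX\to S$, the points where the Hodge numbers jump, or where (ii) or (iii) fails, form a constructible set disjoint from $S_\Q$. This set lies over finitely many primes, and at all other primes every geometric fibre is an excellent reduction.
\end{remark}

\subsection{Hilbert schemes of points}

For small $p$ we do not claim that the remaining examples are excellent reductions. Admissibility can be checked directly.

\begin{proposition}
For every K3 surface $Y$ and every $n\ge1$, the Hilbert scheme $Y^{[n]}$ is a fibre of a family admissible at $p$.
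\end{proposition}
\begin{proof}
By Proposition~\ref{prop:exc}, $Y$ is a fibre of an admissible family $\mathcal Y\to S$ in which each $Y_\xi$ has Picard number $1$. This settles the case $n=1$. For $n\ge2$, the relative Hilbert scheme is smooth and projective over $S$, with hyperk\"ahler generic fibre.

In characteristic zero, $\H^2$ of the Hilbert scheme is spanned by the class of the divisor $\Delta$ of non-reduced subschemes and by the image of $\H^2$ of the surface under the incidence correspondence~\cite{beauville}. By specialization, the same holds for the $\ell$-adic cohomology of $Y_\xi^{[n]}$. The class of a $1$-cycle on $Y_\xi^{[n]}$ is therefore determined by its degree on $\Delta$ and by the divisor class that it induces on $Y_\xi$. This bounds the Picard number by $2$. Numerical and homological equivalence agree for divisors on $Y_\xi$, so they also agree for $1$-cycles on $Y_\xi^{[n]}$.
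\end{proof}

\subsection{Lines on cubic fourfolds}

\begin{proposition}
The varieties of lines on smooth cubic fourfolds form a family that is admissible at every prime.
\end{proposition}
\begin{proof}
Let $S\subset\P^{55}_\Z$ parametrize smooth cubic fourfolds. The relative scheme of lines is smooth and projective over $S$~\cite{ak}. In characteristic zero its fibres are hyperk\"ahler fourfolds, and the incidence correspondence maps their $\H^6$ isomorphically onto $\H^4$ of the cubic~\cite{bd}. By specialization, the latter statement holds in characteristic $p$.

The scheme $S\otimes\F_p$ is irreducible. The geometric monodromy group of the primitive part of $\H^4$ is the full orthogonal group, by a theorem of Deligne; see~\cite[Theorem~11.4.9]{ks}. An algebraic class on the geometric generic cubic has finite monodromy orbit, so these classes span a line. The classes of curves on $X_\xi$ therefore span a line as well, which gives both conditions of Definition~\ref{def:adm}.
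\end{proof}

\end{document}
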